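\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=1.3in,top=1in,right=1.3in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Pfad}{\mathrm{adj}^{\mathrm{Pf}}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\wMM}{\widetilde{\MM}}
\newcommand{\bMM}{\overline{\mathcal{M}}}
\newcommand{\mf}{\mathcal{MF}}
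\newcommand{\sk}{\mathcal{S}}
\newcommand{\skss}{\sk^{ss}}
\newcommand{\wskss}{\widetilde{\sk}^{ss}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cubics}{\mathcal{C}}

\usepackage{hyperref}

\begin{document}

\title[Matrix factorizations without classification]{Matrix factorizations and sheaves on cubic threefolds: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\"ohning, von Bothmer and Buhr described the moduli space of semistable rank $2$ sheaves with $c_1=0$, $c_2=2$, $c_3=0$ on a smooth cubic threefold, a blowup of the intermediate Jacobian, in terms of skew matrices and matrix factorizations. Their proof rests on a classification of $6\times 6$ skew matrices of linear forms with vanishing Pfaffian and on computer algebra. We give a short proof that needs neither. It uses one self-dual free resolution, constructed by linear algebra, and the semicontinuity of a Hilbert function. We also prove the surjectivity statement that they announced.
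\end{abstract}

\maketitle

\section{Introduction and background on Pfaffian representations}\label{sIntro}

By work of Druel \cite{Dru00} and Beauville \cite{Beau02}, the Pfaffian representations of a smooth cubic threefold form an open subset of a blowup of its intermediate Jacobian. B\"ohning, von Bothmer and Buhr \cite{BBB21} described the whole blowup by matrices, in a way that makes sense for every cubic. We begin with their construction.

Put $R=\C[x_0,\dots,x_4]$, let $\cubics=\P(R_3)$ be the space of cubics, and let $\sk$ be the projective space of skew $6\times 6$ matrices of linear forms. The group $G=\GL_6(\C)$ acts on $\sk$ by congruence, $M\mapsto gMg^t$. A matrix $M$ is \emph{semistable} if $0$ is not in the closure of its $\SL_6(\C)$-orbit; this holds whenever $\Pf(M)\neq0$. It is \emph{polystable} if moreover the orbit of $[M]$ is closed in the semistable locus $\skss$. Write $\pi\colon\skss\to\MM=\skss/\!/G$ for the quotient, and let
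\[
\wskss=\overline{\bigl\{([M],[\Pf(M)])\mid \Pf(M)\neq0\bigr\}}\subset\skss\times\cubics .
\]
The image $\wMM$ of $\wskss$ in $\MM\times\cubics$ is a projective variety. Each of its points comes from a pair $([M],[F])\in\wskss$ with $M$ polystable, and this $M$ is unique up to congruence.

\medskip

We prove the two main results of \cite{BBB21}.

\begin{enumerate}
\item The space $\mf^{ps}$ of polystable matrix factorizations of intermediate Jacobian type maps naturally to $\wMM$, and the nonempty fibres are the orbits of a group $\Gamma$ (Theorem \ref{tFibres}). No assumption is made on the cubics. We add that the map is onto (Proposition \ref{pOnto}), which is announced without proof in \cite{BBB21}.
\item If $X$ is a smooth cubic, the reduced fibre $\wMM_X$ of $\wMM\to\cubics$ over $X$ is isomorphic to the moduli space $\bMM_X$ of semistable rank $2$ sheaves on $X$ with $c_1=0$, $c_2=2$, $c_3=0$. The isomorphism takes $M$ to the image of its Pfaffian adjoint on $X$ (Theorem \ref{tIso}).
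\end{enumerate}

The difficulty in both lies in the matrices with $\Pf(M)=0$. In \cite{BBB21} it is handled with the help of two further papers. The classification in \cite{BB22} gives six normal forms for such semistable matrices, whose syzygies are then found with Macaulay2; see Manivel--Mezzetti \cite{MaMe05} and Comaschi \cite{Co20} for earlier classifications. In \cite{BBB22} the boundary of $\wskss$ is determined by computing tangent cones and jets at each normal form. The two results are then verified type by type.

We replace these inputs by two observations. First, the self-dual resolution that was computed for each normal form can be written down directly, starting from a Schur complement (Proposition \ref{pResolution}). Second, this resolution bounds a certain Hilbert function from below, while semicontinuity gives the same bound from above (Proposition \ref{pHilbert}). The resulting equality yields both the condition on the cubic at a boundary point and the flatness of the family of sheaves. No result of \cite{BB22}, \cite{BBB21} or \cite{BBB22} is used, and the proof of (2) does not depend on Section \ref{sMF}.

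\medskip

Apart from basic commutative algebra, invariant theory and generalities on moduli of sheaves \cite{HL10}, we quote two theorems. The first concerns only the space $\bMM_X$, and it is an input to \cite{BBB21} as well. We do not need the description of the sheaves in $\bMM_X$ that are not locally free.

\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{Dru00}, \cite[1.3, 6.3, 6.4]{Beau02}}]\label{tDruel}
Let $X\subset \P^4$ be a smooth cubic. Then $\bMM_X$ is the blowup of the intermediate Jacobian of $X$ along a copy of the Fano surface; in particular it is smooth and irreducible. The vector bundles form a nonempty open subset, and each of them is the cokernel of a skew map $M\colon 6\OO_{\P^4}(-2)\to6\OO_{\P^4}(-1)$ with $X=V(\Pf(M))$.
\end{theorem}

\begin{theorem}[\cite{BE73}]\label{tBE}
Let $0\to L_n\xrightarrow{\varphi_n}\cdots\xrightarrow{\varphi_1}L_0$ be a complex of finitely generated free $R$-modules, and put $r_i=\rk\varphi_i$, $r_{n+1}=0$. Suppose that for $1\le i\le n$ we have $r_i+r_{i+1}=\rk L_i$, and the locus where $\varphi_i$ has rank less than $r_i$ has codimension at least $i$. Then the complex is a resolution of $\coker\varphi_1$.
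\end{theorem}

We use the following notation. The \emph{Pfaffian adjoint} $\Pfad(M)$ of a skew matrix of even size is the skew matrix with entries $(-1)^{i+j}\Pf(M^{ij})$ for $i<j$, where $M^{ij}$ omits the rows and columns $i,j$. Its product with $M$, in either order, is $\Pf(M)$. Here and below, a polynomial in a matrix equation stands for a multiple of the identity. We put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

The \emph{rank} of a column of linear forms is the dimension of the span of its entries, or equivalently of its values. A \emph{linear syzygy} of $M$ is such a column $s\neq0$ with $Ms=0$. An $n\times k$ matrix $C$ over $R$ is \emph{primitive} if its $k\times k$ minors have greatest common divisor $1$. By Cramer's rule:
\begin{equation}\label{eCramer}
\text{if $C$ is primitive, $v\in\C(x_0,\dots,x_4)^k$ and $Cv\in R^n$, then $v\in R^k$.}
\end{equation}

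\section{A self-dual resolution}\label{sResolution}

In this section $M$ is semistable and $P=\Pfad(M)$. For a subspace $U\subset\C^6$, let $M(U)$ be the span of the vectors $M(x)u$ with $x\in\C^5$ and $u\in U$. Part (a) of the first lemma is a form of the stability criterion in \cite{Co20}, and part (b) is a Jordan--H\"older argument as in \cite{Kin94}.

\begin{lemma}\label{lExpand}
\begin{enumerate}
\item[(a)] We have $\dim M(U)\geq\dim U$ for all $U$.
\item[(b)] For general $p\in\C^5$, the inequality is strict for all nonzero $U\subset\ker M(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $U$ and $U'=M(U)^\perp$ satisfy $\dim U+\dim U'>6$. Choose a basis $e_1,\dots,e_6$ containing bases of both, and let $w_i\in\{0,1,2\}$ count how many of $U,U'$ contain $e_i$. The mean $\bar w$ of the $w_i$ exceeds $1$, and $e_i^tMe_j=0$ whenever $w_i+w_j>2$. So the one-parameter subgroup of $\SL_6(\C)$ with weights $6(\bar w-w_i)$ drives $M$ to $0$, a contradiction.

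(b) Call $U$ \emph{tight} if $\dim M(U)=\dim U$. If $U$ and $U'$ are tight, so is their sum, because
\[
\dim M(U+U')\le\dim U+\dim U'-\dim M(U\cap U')\le\dim(U+U').
\]
Fix a maximal chain $0=U_0\subsetneq\dots\subsetneq U_k=\C^6$ of tight subspaces. For general $p$ we have $M(p)U_i\not\subset M(U_{i-1})$ for all $i\geq1$. Given a tight $U\neq0$, take the least $i$ with $U\subset U_i$. Then $U_i=U_{i-1}+U$ by maximality, so $M(p)U\neq0$.
\end{proof}

Every skew $3\times3$ matrix is the matrix $K(l)$ of $v\mapsto l\times v$ for some column $l$. We call $M$ \emph{split} if it is congruent to $K(l)\oplus K(l')$, where $l,l'$ are columns of linear forms of rank $3$. These define two lines $\ell,\ell'\subset\P^4$, which may coincide.

\begin{lemma}\label{lSyzygy}
Every linear syzygy of $M$ has rank at least $3$. If there is one of rank $3$, then $M$ has rank at least $4$ outside a union of two lines, and $M$ is split if it is polystable.
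\end{lemma}

\begin{proof}
After a change of basis, a syzygy of rank $r$ is $(l_1,\dots,l_r,0,\dots,0)^t$ with independent $l_i$. The first $r$ entries of each row of $M$ then form a constant combination of the $\binom r2$ Koszul relations among the $l_i$. Lemma \ref{lExpand} gives
\[
r\le\dim M(\langle e_1,\dots,e_r\rangle)\le\tbinom r2,
\]
so $r\geq3$. Let $r=3$ and $K=K(l)$. A skew $3\times 3$ matrix of linear forms that kills $l$ is a constant multiple of $K$, so
\[
M=\begin{pmatrix}aK&KT^t\\TK&K'\end{pmatrix}
\]
with $a\in\C$ and a constant matrix $T$.

If $a\neq0$, we clear the off-diagonal blocks and obtain $K(al)\oplus K(l')$. Here $l'\neq0$ by Lemma \ref{lExpand}. As $l'$ gives a linear syzygy, it has rank $3$. So $M$ is split, and has rank $4$ outside $\ell\cup\ell'$.

If $a=0$, then $T$ is invertible by Lemma \ref{lExpand}, and we may assume $T=1$. Thus $M$ has rank at least $4$ outside $\ell$. Acting by $\diag(t^{-1},t^{-1},t^{-1},t,t,t)$ and letting $t\to0$ gives $\left(\begin{smallmatrix}0&K\\K&0\end{smallmatrix}\right)$, which is congruent to $K\oplus K$. A polystable $M$ is congruent to this limit.
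\end{proof}

The conclusion of the next proposition was checked by computer on the six normal forms in \cite{BBB21}, \cite{BBB22}. Step 1 of our proof is the classical expansion of Flanders and Atkinson for spaces of matrices of bounded rank \cite{Fla62}, \cite{Atk83}.

\begin{proposition}\label{pResolution}
Suppose $\Pf(M)=0$. There is a primitive $6\times2$ matrix $S$ of linear forms with $P=SJS^t$ such that, with $N=\coker S^t$, the sequence
\begin{equation}\label{eResolution}
0\to2R(-3)\xrightarrow{S}6R(-2)\xrightarrow{M}6R(-1)\xrightarrow{S^t}2R\to N\to0
\end{equation}
is exact. The module $N$ is Cohen--Macaulay with Hilbert series $2/(1-t)^2$.
\end{proposition}

\begin{proof}
\fbox{Step 1: a block form.} Take $p$ general, and choose a basis that begins with a basis of $U=\ker M(p)$. Write
\[
M=\begin{pmatrix}Q&-C^t\\C&D\end{pmatrix},
\]
where $Q(p)=0$, $C(p)=0$ and $D_0=D(p)$ is invertible. Since $M(p)$ has the generic rank, the Schur complement $Q+C^tD^{-1}C$ vanishes. At the point $p+tx$ this reads
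\[
tQ(x)+t^2C(x)^t\bigl(D_0+tD(x)\bigr)^{-1}C(x)=0 .
\]
Expanding in $t$, we obtain
\begin{equation}\label{eSchur}
Q=0,\qquad C^tD_0^{-1}C=0,\qquad C^tD^{-1}C=0.
\end{equation}
From $Q=0$ we get $\dim U\le\dim M(U)\le6-\dim U$. As $\dim U$ is even and positive, it is $2$. So $M$ has generic rank $4$, and $C=(c_1,c_2)$ is a $4\times2$ matrix. Lemma \ref{lExpand}(b) says:
\begin{enumerate}
\item[(i)] every nontrivial constant combination of $c_1,c_2$ has rank at least $2$;
\item[(ii)] the values of $c_1$ and $c_2$ together span a space of dimension at least $3$.
\end{enumerate}

\medskip

\fbox{Step 2: $C$ is primitive.} By (i) the column $c_1$ is primitive. If $c_1\wedge c_2=0$, then $c_2$ is a constant multiple of $c_1$ by \eqref{eCramer}, contradicting (i). So $c_1\wedge c_2=f\xi$, where $f\neq0$ is a form and the coordinates of $\xi$ are coprime forms of degree at most $2$. Note that $c_j\wedge\xi=0$. By (ii), therefore, $\xi$ is not constant.

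Suppose that $\xi$ is linear. By \eqref{eSchur} its values form a linear subspace, of positive dimension, in the Grassmannian of planes in $\C^4$ that are Lagrangian for $D_0^{-1}$. This Grassmannian is a smooth quadric threefold, so the subspace is a line. Hence $\xi=w\wedge(aw_1+bw_2)$, with independent constant vectors $w,w_1,w_2$ and independent linear forms $a,b$. Modulo $w$, both $c_1$ and $c_2$ are multiples of $aw_1+bw_2$, and the factors are constant by \eqref{eCramer}. So a nontrivial constant combination of $c_1,c_2$ is a multiple of $w$, contradicting (i). Thus $\xi$ is quadratic and $f$ is constant.

\medskip

\fbox{Step 3: the matrix $S$.} Over $\C(x_0,\dots,x_4)$ the kernel of $C^t$ has dimension $2$. By \eqref{eSchur}, the columns of $D_0^{-1}C$ and those of $D^{-1}C$ are two bases of it. Hence $DD_0^{-1}C=CT$ for a $2\times2$ matrix $T$, whose entries are linear forms by \eqref{eCramer}. The matrix
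\[
S=\begin{pmatrix}-T\\D_0^{-1}C\end{pmatrix}
\]
is primitive and satisfies $MS=0$. The nonzero skew matrices $P$ and $SJS^t$ both lie in the one-dimensional space $\Lambda^2\ker M$. Both have quadratic entries, and those of $SJS^t$ are the minors of $S$, which are coprime. So the two differ by a constant, which we absorb into $S$.

\medskip

\fbox{Step 4: exactness.} The sequence \eqref{eResolution} is a complex with maps of ranks $2,4,2$. Since $P=SJS^t$, all three maps drop rank on the same set $Y\subset\P^4$. By Theorem \ref{tBE} it suffices to show $\dim Y\le1$. This follows from Lemma \ref{lSyzygy} if $M$ has a linear syzygy of rank $3$. Otherwise each of the syzygies $S\lambda$, $\lambda\in\P^1$, has rank at least $4$ and so vanishes in at most one point. Then $\{(x,\lambda)\mid S(x)\lambda=0\}$ has dimension at most $1$, and so has its projection $Y$.

Finally, \eqref{eResolution} shows that $N$ has Hilbert series $2(1-t)^3/(1-t)^5$, hence dimension $2$, and that it has depth at least $2$.
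\end{proof}

The columns of $S$ are a basis of the linear syzygies of $M$, so $N$ depends only on the congruence class of $M$. In the split case $S$ is $\diag(l,l')$ up to a change of bases. Then $N=R/I_\ell\oplus R/I_{\ell'}$, and the entries of $P$ generate $I_\ell I_{\ell'}$.

\begin{proposition}\label{pHilbert}
Let $([M],[F])\in\wskss$. Put $\bar R=R/(F)$ and
\[
E=\im\bigl(6\bar R(-1)\xrightarrow{P}6\bar R(1)\bigr).
\]
\begin{enumerate}
\item[(a)] If $\Pf(M)\neq0$, there is an exact sequence $0\to6R(-2)\xrightarrow{M}6R(-1)\to E\to0$.
\item[(b)] If $\Pf(M)=0$, then $FN=0$ and there is an exact sequence $0\to E\to2\bar R\to N\to0$.
\end{enumerate}
In both cases $E$ has Hilbert series $6t/(1-t)^4$ and depth at least $3$.
\end{proposition}

\begin{proof}
In case (a) we may take $F=\Pf(M)$. Then $Pv=Fw$ is equivalent to $v=Mw$, which gives the sequence and the Hilbert series.

In case (b), $S$ stays injective modulo $F$: if $F$ divides $Sv$, apply \eqref{eCramer} to $v/F$. As $P=SJS^t$, the module $E$ is isomorphic to the image of $S^t$ in $2\bar R$, which is the kernel of $2\bar R\to N/FN$. Its Hilbert series is therefore
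\[
H_E=\frac{2(1-t^3)}{(1-t)^5}-\frac{2}{(1-t)^2}+H_{FN}=\frac{6t}{(1-t)^4}+H_{FN}.
\]
On the other hand, $\dim E_d+6\dim R_{d-2}$ is the rank of the linear map
\[
6R_{d-1}\oplus6R_{d-2}\to6R_{d+1},\qquad(v,w)\mapsto Pv+Fw,
\]
and this rank cannot increase when $(M,F)$ is specialized. The pairs of case (a) are dense in $\wskss$, so $H_E\le6t/(1-t)^4$ coefficientwise. Hence $FN=0$.

The bound on the depth follows from the two exact sequences.
\end{proof}

\section{The space of matrix factorizations}\label{sMF}

We consider skew $8\times8$ matrices
\[
A=\begin{pmatrix}A_3&A_2\\-A_2^t&A_1\end{pmatrix},\qquad
B=\begin{pmatrix}B_0&B_1^t\\-B_1&B_2\end{pmatrix}
\]
with diagonal blocks of sizes $2$ and $6$, where $A_i$ and $B_i$ consist of forms of degree $i$.

\begin{definition}[\cite{BBB21}]\label{dMF}
A \emph{matrix factorization of intermediate Jacobian type} is a triple $([A],[B],[F])$, with $[F]\in\cubics$ and $A,B$ taken up to scalars, such that $AB$ and $BA$ are nonzero constant multiples of $F$, and $\Pf(A)$ and $\Pf(B)$ are nonzero constant multiples of $F^2$. These triples form the space $\mf$, and $\mf^{ps}$ is the locus where $A_1$ is polystable. The group $\Gamma=\operatorname{Aut}(2\OO_{\P^4}(1)\oplus6\OO_{\P^4})$ acts by
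\[
(A,B,F)\mapsto\bigl(\gamma A\gamma^t,\ (\gamma^t)^{-1}B\gamma^{-1},\ F\bigr).
\]
\end{definition}

We always scale $B$ so that $AB=F$; then $A$ and $F$ determine $B$. The group $\Gamma$ is generated by the block diagonal subgroup $\GL_2(\C)\times G$ and the matrices $\gamma_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, where $u$ is a $2\times6$ matrix of linear forms. The element $\gamma_u$ fixes $A_1$ and $B_0$, and acts by
\begin{equation}\label{eAction}
\begin{gathered}
B_1^t\mapsto B_1^t-B_0u,\qquad A_2\mapsto A_2+uA_1,\\
A_3\mapsto A_3+A_2u^t-uA_2^t+uA_1u^t.
\end{gathered}
\end{equation}
We start from the same normalizations as \cite{BBB21}.

\begin{lemma}\label{lNormal}
Let $([A],[B],[F])\in\mf$ with $M=A_1$ semistable.
\begin{enumerate}
\item[(a)] If $\Pf(M)\neq0$, then $[\Pf(M)]=[F]$, and an element of $\Gamma$ takes $A$ to $\diag(FJ,M)$.
\item[(b)] If $\Pf(M)=0$, then $B_0=0$, and after acting by $\GL_2(\C)$ we have $B_1=S$ and $A_2S=-F$. In particular $FN=0$.
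\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_0=bJ$. The $(1,2)$-entry of $B=F\,\Pfad(A)/\Pf(A)$ shows that $\Pf(M)$ is a nonzero constant times $bF$.

If $b\neq0$, we make $B_1=0$ using \eqref{eAction}. Then $A=FB^{-1}=\diag(-b^{-1}FJ,M)$, and $\GL_2(\C)$ removes the constant.

If $b=0$, the equation $AB=F$ gives $MB_1=0$ and $A_2B_1=-F$. By the first equation and \eqref{eResolution}, $B_1=Sg$ for a constant matrix $g$. By the second, $g$ is invertible, and acting by $g$ gives $B_1=S$. Finally $S^tA_2^t=-F$ says that $F$ annihilates $\coker S^t$.
\end{proof}

To see that $([A_1],[F])$ lies in $\wskss$ we need a converse to Proposition \ref{pHilbert}(b). The proof uses commuting $2\times2$ matrices. These also appear in the work of Huang and Landsberg \cite{HuLa23}, who use them to construct spaces of matrices of bounded rank.

\begin{proposition}\label{pClosure}
Let $M$ be polystable with $\Pf(M)=0$, and let $F\neq0$ be a cubic with $FN=0$. Then $([M],[F])\in\wskss$.
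\end{proposition}

\begin{proof}
Let $I_M$ be the ideal generated by the entries of $\Pfad(M)$, that is, by the $2\times2$ minors of $S$. Up to sign these entries are the partial derivatives of the Pfaffian. So if $F\in I_M$, there is a skew matrix $M'$ of linear forms with $\Pf(M+tM')=tF+O(t^2)$, as observed in \cite{BBB22}. Letting $t\to0$, we see that for any semistable $M$ with $\Pf(M)=0$,
\begin{equation}\label{eFirstOrder}
F\in I_M\quad\Longrightarrow\quad([M],[F])\in\wskss .
\end{equation}

In general coordinates, $N$ is a free $\C[x_3,x_4]$-module on its two generators, by the last assertion of Proposition \ref{pResolution}. The variables $x_0,x_1,x_2$ act by commuting $2\times2$ matrices $Z_0,Z_1,Z_2$ of linear forms in $x_3,x_4$. This gives six independent linear relations among the generators, so up to constant column operations
\[
S^t=\begin{pmatrix}x_0-Z_0&x_1-Z_1&x_2-Z_2\end{pmatrix}.
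\]
Replacing $x_i$ by $x_i-\frac12\tr Z_i$, we make the $Z_i$ traceless. Commuting traceless $2\times2$ matrices over the field $\C(x_3,x_4)$ are proportional, which leaves two cases.

\medskip

\fbox{Case 1: the entries of some $Z_i$ are coprime.} Say $i=0$. Then $Z_1,Z_2$ are constant multiples of $Z_0$, and subtracting multiples of $x_0$ from $x_1,x_2$ makes them zero. The entries of $S$ span $R_1$, so $I_M$ contains $x_1R_1$, $x_2R_1$ and $q=\det(x_0-Z_0)$. The forms $x_1,x_2,q$ annihilate $N$, and modulo them $F\equiv f+f'x_0$ with $f,f'\in\C[x_3,x_4]$. Now $FN=0$ means $f+f'Z_0=0$, which forces $f=f'=0$. So the cubic $F$ lies in $I_M$, and \eqref{eFirstOrder} applies.

\medskip

\fbox{Case 2: $Z_i=h_iZ$ with $h_i$ linear and $Z$ constant.} For an eigenvector $\lambda$ of $Z^t$, the syzygy $S\lambda$ has rank $3$. By Lemma \ref{lSyzygy} we may assume $M=K(l)\oplus K(l')$, and then $FN=0$ says that $F$ vanishes on $\ell$ and $\ell'$.

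In the smooth variety of all triples $(l,l',[F])$ with $l,l'$ of rank $3$, this vanishing is locally given by $8$ equations. So every component of the locus it defines has codimension at most $8$. Pairs of distinct meeting lines have codimension $2$ and impose $7$ conditions on cubics. Pairs of equal lines have codimension $6$ and impose $4$ conditions. These two strata have codimensions $9$ and $10$, so our triple is a limit of triples in the locus with disjoint lines. Near our triple, $K(l)\oplus K(l')$ remains semistable. Disjoint lines have ideals $(x_0,x_1,x_2)$ and $(x_2,x_3,x_4)$ in suitable coordinates, and a cubic monomial in both ideals lies in their product. So \eqref{eFirstOrder} applies to the nearby triples with disjoint lines, and we conclude because $\wskss$ is closed.
\end{proof}

\begin{theorem}\label{tFibres}
The morphism $([A],[B],[F])\mapsto(\pi[A_1],[F])$ maps $\mf^{ps}$ to $\wMM$, and each nonempty fibre of $\mf^{ps}\to\wMM$ is one $\Gamma$-orbit.
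\end{theorem}

\begin{proof}
The image lies in $\wMM$ by Lemma \ref{lNormal} and Proposition \ref{pClosure}. The map is constant on orbits because $\Gamma$ acts on $A_1$ by congruence. Let $(A,B,F)$ and $(A',B',F)$ have the same image. Since $A_1$ and $A_1'$ are polystable, we may assume $A_1=A_1'=M$. If $\Pf(M)\neq0$, Lemma \ref{lNormal}(a) finishes the proof.

If $\Pf(M)=0$, we may assume $B_1=B_1'=S$ and $A_2S=A_2'S=-F$. By \eqref{eResolution} we have $A_2'-A_2=uM$ for some $u$, and acting by $\gamma_u$ we arrange $A_2=A_2'$. Now $A'-A=\diag(hJ,0)$ for a cubic $h$. The lower right block of the identity $B(A'-A)B'=F(B-B')$ shows that $F$ divides $hSJS^t$. As $S$ is primitive, $h=cF$ with $c\in\C$. For $u=\frac c2JS^t$ we have $uM=0$ and $A_2u^t-uA_2^t=cFJ$. By \eqref{eAction}, this $\gamma_u$ takes $A$ to $A'$.
\end{proof}

The following complement is not used elsewhere in the paper. According to \cite{BBB21}, it can be obtained from a variant of the Shamash construction \cite{Sha69}, \cite{Eis80}. We follow that hint and build a nullhomotopy for $F$ on the resolution \eqref{eResolution}.

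\begin{proposition}\label{pOnto}
The map $\mf^{ps}\to\wMM$ is surjective.
\end{proposition}

\begin{proof}
Let $([M],[F])\in\wskss$ with $M$ polystable, and put $P=\Pfad(M)$. If $\Pf(M)\neq0$, take $F=\Pf(M)$, $A=\diag(FJ,M)$ and $B=\diag(-J,P)$.

Otherwise put $A_1=M$, $B_0=0$ and $B_1=S$. We find the other blocks by repeated use of \eqref{eResolution}, choosing all lifts homogeneous. Since $FN=0$, there is an $A_2$ with $A_2S=-F$. Then $S^t(F+A_2^tS^t)=0$, so there is a $B_2$ with
\begin{equation}\label{eHomotopy}
MB_2=F+A_2^tS^t .
\end{equation}
We first make $B_2$ skew. From $MB_2M=FM$ we see that $\Sigma=B_2+B_2^t$ satisfies $M\Sigma M=0$. So $\Sigma M=Sv'$ for some $v'$. Here $Sv'S=0$, hence $v'S=0$ and $v'=vM$ for some $v$. Thus $(\Sigma-Sv)M=0$, which gives $\Sigma=Sv+w^tS^t$ for some $w$. As $\Sigma$ is symmetric, $B_2-\frac12S(v+w)$ is skew. It also solves \eqref{eHomotopy}, and we take it as our $B_2$.

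Transposing \eqref{eHomotopy} now gives $B_2M=F+SA_2$, so $A_2B_2M=0$. Hence $A_2B_2=-A_3S^t$ for some $A_3$, which is skew because $FA_3=A_2B_2A_2^t$. Together these equations say that $AB=F$. Finally,
\[
\Pf(A)=\bigl(\Pf(M)A_3+A_2PA_2^t\bigr)_{12}=(A_2SJS^tA_2^t)_{12}=F^2 ,
\]
where the first equality is the Schur complement formula, valid for singular $M$ by continuity. It follows that $BA=F$ and $\Pf(B)=\pm F^2$.
\end{proof}

\section{The comparison with the moduli space of sheaves}\label{sSheaves}

Let $X=V(F)$ be a smooth cubic. Let $\wskss_X$ and $\wMM_X$ be the fibres of $\wskss$ and $\wMM$ over $[F]$, with their reduced structures. Since $\wskss_X$ is closed and invariant in $\skss$, the map $\wskss_X\to\wMM_X$ is a good quotient. For $[M]\in\wskss_X$ put
\[
\FF_M=\im\bigl(6\OO_X(-1)\xrightarrow{\Pfad(M)}6\OO_X(1)\bigr).
\]
This torsion free sheaf is associated with the module $E$ of Proposition \ref{pHilbert}, and $E=\bigoplus_nH^0(\FF_M(n))$ because $E$ has depth at least $2$. The sheaf $\FF_M$ has the same Hilbert polynomial as the bundles in Theorem \ref{tDruel}. As $H^{2i}(X,\mathbb Z)\simeq\mathbb Z$ for $0\le i\le3$, Riemann--Roch shows that it has rank $2$ and $c_1=0$, $c_2=2$, $c_3=0$.

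The next proof extends Druel's argument for conics \cite[Lemme 3.4]{Dru00}.

\begin{lemma}\label{lStable}
The sheaf $\FF_M$ is semistable. It is polystable if $M$ is polystable.
\end{lemma}

\begin{proof}
A saturated rank $1$ subsheaf of a vector bundle on $X$ is reflexive, hence of the form $\OO_X(k)$, because $\Pic(X)=\mathbb Z\cdot\OO_X(1)$.

\medskip

\fbox{Case 1: $\Pf(M)\neq0$.} By Proposition \ref{pHilbert}(a), $\FF_M$ is a maximal Cohen--Macaulay sheaf on the smooth variety $X$, so it is a vector bundle. It has $c_1=0$ and no sections, so it is stable.

\medskip

\fbox{Case 2: $\Pf(M)=0$.} Now $\FF_M$ is the kernel of $2\OO_X\to\widetilde N$. Let $\LL\subset\FF_M$ have rank $1$. Its saturation in $2\OO_X$ is $\OO_X(k)$ with $k\le0$, and if $k<0$ then $\LL$ has smaller slope than $\FF_M$. If $k=0$, we may change basis so that the saturation is the first summand $\OO_Xe_1$. Then $\LL$ lies in the kernel of $\OO_Xe_1\to\widetilde N$. Moreover $N/Re_1=R/(s)$, where $(s)$ is the ideal of entries of the second column $s$ of $S$. By Lemma \ref{lSyzygy}, $s$ has rank at least $3$. So for $n\gg0$,
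\begin{align*}
\chi(\LL(n))&\le\chi(\OO_X(n))-(2n+2)+\dim\bigl(R/(s)\bigr)_n\\
&\le\chi(\OO_X(n))-(n+1)=\tfrac12\chi(\FF_M(n)).
\end{align*}
Thus $\FF_M$ is semistable, and it is stable unless $M$ has a linear syzygy of rank $3$. A polystable $M$ with such a syzygy is split. In that case $\FF_M$ is the direct sum of the ideal sheaves of $\ell$ and $\ell'$ in $X$, which is polystable.
\end{proof}

\begin{lemma}\label{lRecover}
Let $[M],[M']\in\wskss_X$. If $\FF_M\simeq\FF_{M'}$, then $M$ and $M'$ are congruent.
\end{lemma}

\begin{proof}
The sheaf $\FF_M$ determines the graded module $E$. This module is generated by $E_1$, with $\dim E_1=6$ and $\dim E_2=24$, so the kernel of $R_1\otimes E_1\to E_2$ has dimension $6$. The six columns of $M$ lie in this kernel, because $\Pfad(M)M=\Pf(M)\in(F)$. They are linearly independent over $\C$ by Lemma \ref{lExpand}, so they are a basis of it. The same holds for $M'$. Hence $M'=gMh$ with $g,h\in G$, and Lemma \ref{lCongruent} applies.
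\end{proof}

\begin{theorem}\label{tIso}
The assignment $([M],[F])\mapsto\FF_M$ induces an isomorphism
\[
\wMM_X\xrightarrow{\ \sim\ }\bMM_X .
\]
\end{theorem}

\begin{proof}
On $X\times\wskss_X$, the Pfaffian adjoint of the universal matrix is a map
\[
6\OO_X(-1)\boxtimes\OO(-2)\to6\OO_X(1)\boxtimes\OO .
\]
Its cokernel has the fibres $6\OO_X(1)/\FF_M$, whose Hilbert polynomial is constant by Proposition \ref{pHilbert}. Since $\wskss_X$ is reduced, the cokernel is flat over it \cite[Proposition 2.1.2]{HL10}. Therefore the image is flat too, and its fibres are the sheaves $\FF_M$. By Lemma \ref{lStable} we obtain a $G$-invariant morphism $\wskss_X\to\bMM_X$, which descends to a morphism $\Phi\colon\wMM_X\to\bMM_X$.

Suppose that two polystable matrices $M,M'$ give the same point of $\bMM_X$. Then the polystable sheaves $\FF_M$ and $\FF_{M'}$ are isomorphic, so $M$ and $M'$ are congruent by Lemma \ref{lRecover}. Hence $\Phi$ is injective. Its image is closed, since $\wMM_X$ is projective. The image contains the dense set of vector bundles, by Theorem \ref{tDruel} and Proposition \ref{pHilbert}(a). So $\Phi$ is bijective.

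A closed continuous bijection is a homeomorphism, so the reduced scheme $\wMM_X$ is irreducible. As we are in characteristic $0$, the bijection $\Phi$ is birational. Its target is smooth, and Zariski's main theorem shows that it is an isomorphism.
\end{proof}

\appendix

\section{Equivalence and congruence of skew matrices}

The following lemma is proved with Jordan forms in the appendix of \cite{BBB21}. We give the classical square root argument, which can be found for pencils in \cite[Chapter XII]{Gan59}.

\begin{lemma}\label{lCongruent}
Let $M$ and $M'$ be skew $n\times n$ matrices over $R$ with $M'=gMh$ for some $g,h\in\GL_n(\C)$. Then $M$ and $M'$ are congruent under $\GL_n(\C)$.
\end{lemma}

\begin{proof}
Replacing $M'$ by $g^{-1}M'(g^{-1})^t$, we may assume $M'=Mh$. Since $M$ and $M'$ are skew, $Mh=h^tM$, and hence $Mr=r^tM$ for every polynomial $r$ in $h$. The invertible matrix $h$ has a square root $r$ that is a polynomial in $h$, by Hermite interpolation of $\sqrt z$ at its eigenvalues. Then $M'=Mr^2=r^tMr$.
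\end{proof}

\end{document}
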